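# Ground state degeneracy of the Pauli–Fierz Hamiltonian with spin below and above the speed of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Pauli–Fierz Hamiltonian of a free electron with spin at total momentum $p$. For $|p|<1$ we prove that the ground state is exactly two-fold degenerate, with angular momentum $\pm1/2$, under an explicit condition that involves neither a spectral gap nor the size of the infrared regularization. The condition admits the physical fine structure constant. The bound on $p$ is optimal: for every $|p|>1$ there are admissible dispersion relations and form factors for which, at arbitrarily small coupling, the ground state is isolated and at least four-fold degenerate. We also show that the energy inequality $E(p)\ge E(0)$, proposed as the way to obtain the gap at all couplings, is false at strong coupling.

## 1 Introduction and main results

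An electron dressed with its photon cloud should have the same two internal states as a bare one. In nonrelativistic quantum electrodynamics this is a statement about the multiplicity of the lowest eigenvalue at fixed total momentum, and effective equations for the motion of the spin rest on it. Hiroshima and Spohn [HS] proved it for massive photons and small charge, with a spectral gap as a hypothesis. We remove that hypothesis, replace their smallness condition by an explicit one that is uniform in the infrared, and find the range of momenta in which such a theorem can hold.

We begin with the model, in units $\hbar=c=1$. Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R^3\times\{1,2\})$, with vacuum $\Omega$, field energy $H_f=d\Gamma(\omega)$ and field momentum $P_f=d\Gamma(k)$. The dispersion relation $\omega$ is continuous and satisfies

- **(W.1)** $\omega(k)\ge|k|$,
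- **(W.2)** $\omega(k+k')\le\omega(k)+\omega(k')$,
- **(W.3)** $\omega$ is rotation invariant.

We put $\omega_0=\inf\omega\ge0$. The main example is
$$\omega(k)=(|k|^2+m_{\rm ph}^2)^{1/2},\qquad m_{\rm ph}\ge0. \tag{1}$$
In [HS], (W.1) is replaced by $\omega_0>0$.

The form factor $\hat\varphi$ is real and rotation invariant, with $\int(\omega^{-2}+\omega)\hat\varphi^2dk<\infty$. With real polarization vectors $\varepsilon_j(k)$, the vector potential is
$$A(x)=\sum_{j=1,2}\int\frac{\hat\varphi(k)}{\sqrt{2\omega(k)}}\,\varepsilon_j(k)\big(e^{-ik\cdot x}a^*(k,j)+e^{ik\cdot x}a(k,j)\big)dk,\qquad A=A(0).$$
The Hamiltonian
$$H=\frac1{2m}\mathcal D^2+H_f,\qquad \mathcal D=\sigma\cdot(-i\nabla_x-eA(x)),$$
is unitarily equivalent to the direct integral over $p\in\mathbb R^3$ of the operators
$$H_p=\frac1{2m}D_p^2+H_f,\qquad D_p=\sigma\cdot(p-P_f-eA), \tag{2}$$
on $\mathcal H=\mathbb C^2\otimes\mathcal F$. Since $A$ is bounded relative to $H_f^{1/2}$, the quadratic form of (2) is closed on $Q=D(|P_f|)\cap D(H_f^{1/2})$ for every $e$. This defines $H_p$. We set $m=1$, except in Theorem 1.3 and Section 4.

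Let $E(p)=\inf\operatorname{Spec}(H_p)$, let $P_g$ be the projection onto $\ker(H_p-E(p))$, and put
$$E_c(p)=\inf_k\{E(p-k)+\omega(k)\},\qquad\Delta(p)=E_c(p)-E(p).$$
We use two known facts.

- **(F.1)** If $\omega_0>0$, the spectrum of $H_p$ below $E_c(p)$ is discrete ([Fr, Sp2]; see [HS, Section 1]).
- **(F.2)** For the dispersion relation (1) and bounded, compactly supported $\hat\varphi$, the domain of $H_p$ is $D(P_f^2)\cap D(H_f)$ for all $e$ ([Hi, LMS1], [HaS, Theorem 3]).

A one-photon function $f$ is identified with the transverse vector field $\sum_jf(k,j)\varepsilon_j(k)$, on which rotations act in the usual way. Thus $E(p)$ depends only on $|p|$, and $H_p$ commutes with the rotations about $p$ (about any fixed axis if $p=0$). We write $\mathcal H(l)$, $l\in\mathbb Z+\frac12$, for the eigenspaces of the corresponding angular momentum.

The strength of the interaction is measured through $g=e\hat\varphi/\sqrt{2\omega}$ and
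$$\Sigma=\int g^2dk,\qquad\kappa=\int\frac{g^2}\omega dk,\qquad\tau=\sup_{\mu>0}\frac1{\mu^2}\int_{\omega(k)\le\mu}g^2dk.$$
We also set
$$\delta=1-|p|-\frac{\Sigma+\kappa}{1+|p|}.$$

**Theorem 1.1.** *Let $|p|<1$ and suppose that*
$$2(\Sigma+\kappa)\le1-|p|^2,\qquad 27\,\tau\,\big(\tfrac12|p|^2+\Sigma\big)+11\,\kappa\,\delta<\delta^3. \tag{3}$$

*(i) If $\omega_0>0$, then $\Delta(p)\ge\delta\omega_0$, $\operatorname{Tr}P_g=2$, and $H_p$ has no spectrum in $(E(p),E(p)+\delta\omega_0/3]$.*

*(ii) If $\omega_0=0$, then $\operatorname{Tr}P_g\in\{0,2\}$, and $\operatorname{Tr}P_g=2$ whenever $\int g^2\omega^{-2}dk$ is finite.*

*In both cases a nonzero ground state space is spanned by one vector in $\mathcal H(\frac12)$ and one in $\mathcal H(-\frac12)$.*

To see what (3) allows, let $e^2=4\pi\alpha$ and $|\hat\varphi|\le(2\pi)^{-3/2}1_{\{|k|\le\Lambda\}}$. Then
$$\Sigma\le\frac{\alpha\Lambda^2}{2\pi},\qquad\kappa\le\frac{\alpha\Lambda}\pi,\qquad\tau\le\frac\alpha{2\pi}.$$
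Hence, given $\Lambda$ and $p_0<1$, one bound on $\alpha$ serves for all $|p|\le p_0$, all photon masses and all infrared regularizations. At $\alpha=1/137$, condition (3) holds for $\Lambda\le1$, $|p|\le3/4$, and also for $\Lambda\le10$, $|p|\le1/3$. For arbitrary $\alpha$ it holds when $\Lambda$ and $|p|$ are small.

Let us compare this with earlier work. The argument of [HS] needs a small bound on the total photon number, and that bound grows like $\log(1/m_{\rm ph})$. The lower bound two on the multiplicity of an existing ground state is known for all $e$ [Hi, LMS2]. The closest result on the exact multiplicity is that of Chen [Ch, Theorem 3.1.A]. By a renormalization group analysis he obtains multiplicity two for $\omega=|k|$ and $|p|<1/3$, uniformly in an infrared regularization, for $\alpha$ below a small constant with no stated numerical value. He also controls the effective mass, which we do not consider. For the semi-relativistic model at small coupling see [MS, KM].

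The restriction to $|p|<1$ cannot be relaxed to any larger ball, even if the gap is assumed.

**Theorem 1.2.** *Let $|p|>1$ and $\epsilon>0$. There are a dispersion relation satisfying (W.1)–(W.3), with $\omega_0>0$ and $\sup_k(\omega(k)-|k|)<\epsilon$, a form factor $\hat\varphi\in C_0^\infty$ with $\hat\varphi(0)=(2\pi)^{-3/2}$, and a charge $e>0$, such that*
$$e,\ \Sigma,\ \kappa,\ \tau<\epsilon,\qquad\Delta(p)>0,\qquad\operatorname{Tr}P_g\ge4.$$
*There are also such data for which $\Delta(p)>0$ and all ground states are orthogonal to $\mathcal H(\pm\frac12)$.*

These models satisfy all standing assumptions of [HS]. In that class, therefore, a gap alone implies neither two-fold degeneracy nor angular momentum $\pm\frac12$. This does not contradict [HS], where the admissible charge depends on the energy denominators $E(p-k)+\omega(k)-E(p)$.

For large charge, Hiroshima and Spohn observed that the gap would follow from
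$$E(p)\ge E(0)\quad\text{for all }p. \tag{4}$$
This is true without spin. With spin it is left open in [HS, LMS1, HaS], and it is a hypothesis of the existence theorems in the last two papers.

**Theorem 1.3.** *Let $\omega$ be given by (1), and let $\hat\varphi\ne0$ be bounded with compact support. There is $m_0>0$ such that for every bare mass $0<m<m_0$,*
$$\liminf_{e\to\infty}\ \frac1e\Big(E(0)-\inf_pE(p)\Big)>0.$$

By scaling, (4) thus fails for $m=1$, $\omega=|k|$ and a sharp cutoff $\Lambda$, if first $\Lambda$ and then $e$ are taken large. We do not decide whether a multiplicity above two can occur for the dispersion relation (1).

The proofs run as follows. For Theorem 1.1 we raise all photon energies below $\mu$ to the value $\mu$ and follow the third eigenvalue as $\mu$ varies. Its derivative is the number of photons with $\omega\le\mu$, which is controlled by $\tau$ and $\kappa$. Propagating a gap from scale to scale is an idea of Pizzo [Pi], used in [CFP, KM]. Here a single differential inequality replaces his iteration.

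For Theorem 1.2 we make the electron bind a photon in two competing channels, of angular momentum $\frac12$ and $\frac32$, and let the levels cross. The reduction to one boson is in the spirit of [AMZ]. The binding is of the two-dimensional kind that occurs for the polaron [Sp1].

For Theorem 1.3 we place the electron in an approximate zero mode of a self-generated magnetic field, a mechanism known from the stability of matter [LY]. We then show that the fields which do this efficiently are incompatible with a minimum at $p=0$.

## 2 Spectral properties

Throughout this section $|p|<1$ and (3) holds. In particular $0<\delta\le1$. For $\mu>0$ let
$$\omega_\mu=\max\{\omega,\mu\},\qquad H^\mu_q=\tfrac12D_q^2+d\Gamma(\omega_\mu),\qquad E^\mu(q)=\inf\operatorname{Spec}(H^\mu_q),$$
with $g$ unchanged. The function $\omega_\mu$ satisfies (W.1)–(W.3), so (F.1) applies to $H^\mu_q$. For $\mu\le\mu'$ we have $H_q^\mu\le H_q^{\mu'}\le(\mu'/\mu)H_q^\mu$. Hence all min-max values, also within each $\mathcal H(l)$, are continuous and nondecreasing in $\mu$. We write $N_\mu$ for the number of photons with $\omega(k)\le\mu$. The vacuum as a trial state gives
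$$0\le E^\mu(p)\le E_+:=\tfrac12|p|^2+\Sigma.$$

### 2.1 Upper bound

**Lemma 2.1.** *For all $\mu>0$ and all $k$,*
$$E^\mu(p-k)\ge E^\mu(p)-(1-\delta)|k|.$$
*In particular, the spectrum of $H_p^\mu$ below $E^\mu(p)+\delta\mu$ is discrete.*

*Proof.* Let $|q|\ge1$ and $u=q/|q|$. We use $(D_q-\sigma\cdot u)^2\ge0$ and complete the square in $a(k,j)$. With $\vartheta$ the angle between $k$ and $u$, this gives
$$H^\mu_q\ge|q|-\tfrac12+d\Gamma(\omega-u\cdot k)-e\,u\cdot A\ \ge\ \tfrac12-\int\frac{g^2\sin^2\vartheta}{\omega-|k|\cos\vartheta}\,dk.$$
Symmetrized under $k\to-k$, the integrand becomes $g^2\omega\sin^2\vartheta/(\omega^2-|k|^2\cos^2\vartheta)\le g^2/\omega$. Thus, for $|q|\ge1$,
$$E^\mu(q)-E^\mu(p)\ge b:=\tfrac12(1-|p|^2)-\Sigma-\kappa\ge0.$$

Fix a unit vector $n$, and let $t\in(0,1+|p|]$ satisfy $|p-tn|=1$. For $k=rn$ with $r\ge t$ the claim is now clear. For $0<r<t$ we use concavity, as in [Fr]. The function $h(r)=E^\mu(p-rn)-E^\mu(p)-r^2/2$ is an infimum of affine functions, and $h(0)=0$. Therefore
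$$\frac{h(r)}r\ge\frac{h(t)}t\ge\frac bt-\frac t2\ge\frac b{1+|p|}-\frac{1+|p|}2=\delta-1.$$
The last assertion follows from (F.1) and $\omega_\mu(k)-(1-\delta)|k|\ge\delta\omega_\mu(k)$. ∎

The commutation relations give $a(k,j)D_q=D_{q-k}a(k,j)-g(k)\,\sigma\cdot\varepsilon_j(k)$. This yields the pull-through formula
$$a(k,j)H_q=(H_{q-k}+\omega(k))\,a(k,j)-g(k)\,w^q_j(k), \tag{5}$$
and likewise for $H^\mu_q$, where
$$w_j^q(k)=\tfrac12\big(D_{q-k}\,\sigma\cdot\varepsilon_j+\sigma\cdot\varepsilon_j\,D_q\big)=\varepsilon_j\cdot(q-P_f-eA)-\tfrac12(\sigma\cdot k)(\sigma\cdot\varepsilon_j).$$

We also need a localization identity. Let $H_p\psi=\lambda\psi$, let $F$ be a bounded real function of the number of photons in a fixed set, and put $X=[D_p,F]=-e[\sigma\cdot A,F]$. Testing the eigenvalue equation against $F^2\psi$ gives
$$(F\psi,(H_p-\lambda)F\psi)=\tfrac12\|X\psi\|^2+\tfrac12\operatorname{Re}([F,X]\psi,D_p\psi). \tag{6}$$
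The same holds for $H_p^\mu$.

**Lemma 2.2.** *Let $H_p^\mu\psi=\lambda\psi$ and $\|\psi\|=1$. For almost every $k$ with $d(k):=E^\mu(p-k)+\omega_\mu(k)-\lambda>0$,*
$$\sum_j\|a(k,j)\psi\|^2\le g(k)^2\Big(\frac{4\lambda}{d(k)^2}+\frac1{2\omega_\mu(k)}\Big).$$

*Proof.* Let $N$ be the total photon number and take $F=\min\{N,n\}^{1/2}$ in (6). Then $X$ and $[F,X]$ are bounded uniformly in $n$. Hence $N^{1/2}\psi$ lies in the form domain, and so does $a(k,j)\psi$ for almost every $k$. We may therefore apply (5) in the form sense and obtain
$$a(k,j)\psi=g(k)R\,w^p_j(k)\psi,\qquad R=(H^\mu_{p-k}+\omega_\mu(k)-\lambda)^{-1}.$$
Now $\|R\|\le1/d$ and $\|D_p\psi\|^2\le2\lambda$. Moreover
$$\|D_{p-k}R\|^2\le2\|RH^\mu_{p-k}R\|\le2\sup_{y\ge d}\frac{y-\omega_\mu+\lambda}{y^2}\le\frac1{2\omega_\mu}+\frac{2\lambda}{d^2}.$$
The first expression for $w^p_j$ gives
$$\|Rw^p_j\psi\|^2\le\tfrac12\big(\|D_{p-k}R\|^2+\|R\|^2\|D_p\psi\|^2\big).$$
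Summing over $j$ proves the lemma. ∎

**Lemma 2.3.** *Let $\lambda^\mu$ be the third min-max value of $H_p^\mu$. Then $\gamma(\mu):=\lambda^\mu-E^\mu(p)>\delta\mu/3$ for all $\mu>0$.*

*Proof.* Since $H_p^\mu\ge\mu N$ and $\ker N$ has dimension two, $\gamma(\mu)\ge\mu-E_+$. So the claim holds for large $\mu$. If it fails somewhere, continuity gives a largest $\mu$ with $\gamma(\mu)\le\delta\mu/3$. Fix this $\mu$.

By Lemma 2.1 the first three min-max values are eigenvalues. Let $V$ be spanned by three corresponding orthonormal eigenvectors, and let $\psi\in V$ be any normalized eigenvector with eigenvalue $\lambda^\mu$. If $\omega(k)\le\mu$, then $|k|\le\mu$, and Lemma 2.1 gives $d(k)\ge2\delta\mu/3$. Furthermore
$$\lambda^\mu\le E_++\frac{\delta\mu}3,\qquad\int_{\omega\le\mu}g^2dk\le\min\{\tau\mu^2,\kappa\mu\}.$$
Lemma 2.2 and (3) now yield
$$(\psi,N_\mu\psi)\le n:=\frac{9\tau E_+}{\delta^2}+\frac{3\kappa}\delta+\frac\kappa2<\frac\delta3.$$

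For $h>0$ we have $H_p^{\mu+h}\le H_p^\mu+hN_{\mu+h}$. As $h\downarrow0$, the form of $N_{\mu+h}$ on $V$ tends to that of $N_\mu$. The min-max principle and first order perturbation theory for $3\times3$ matrices give $\lambda^{\mu+h}\le\lambda^\mu+nh+o(h)$. Since $E^{\mu+h}(p)\ge E^\mu(p)$, it follows that $\gamma(\mu+h)<\delta(\mu+h)/3$ for small $h$. This contradicts the choice of $\mu$. ∎

### 2.2 Lower bound

We use the Kramers symmetry of [MS, LMS2]. Let $\Theta$ be complex conjugation of wave functions followed by $\sigma_2$. It anticommutes with $\sigma$, and it commutes with $P_f$, $A$, the field energies and the rotations. Hence $\Theta$ commutes with $H_p$ and $H^\mu_p$. Being antiunitary, it maps $\mathcal H(l)$ onto $\mathcal H(-l)$. Every finite multiplicity is therefore even.

**Lemma 2.4.** *For every $\mu>0$, the ground state projection $P^\mu$ of $H_p^\mu$ has rank two, its range is spanned by vectors in $\mathcal H(\frac12)$ and $\mathcal H(-\frac12)$, and*
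$$H^\mu_p-E^\mu(p)\ge\gamma(\mu)(1-P^\mu)\ge\tfrac13\delta\mu\,(1-P^\mu). \tag{7}$$

*Proof.* By Lemma 2.1, $E^\mu(p)$ is an eigenvalue. Its multiplicity is even, and at most two by Lemma 2.3. This proves the rank statement and (7).

Let $u(\mu)$ be the bottom of the spectrum of $H_p^\mu-E^\mu(p)$ on $\mathcal H(\frac12)$. It is continuous, and by (7) it is either zero or at least $\delta\mu/3$. The vacuum with spin up gives $u\le E_+$. Hence $u$ vanishes for large $\mu$, and by continuity for all $\mu$. Applying $\Theta$ gives the second ground state. ∎

### 2.3 Proof of Theorem 1.1

If $\omega_0>0$, take $\mu=\omega_0$ in Lemmas 2.1, 2.3 and 2.4. From now on let $\omega_0=0$.

*Multiplicity.* Let $\psi$ be a ground state of $H_p$, and let $F$ be the projection onto $\ker N_\mu$. Then $F\to1$ strongly as $\mu\to0$. In (6), both $X$ and $[F,X]$ are, up to signs, sums of $(1-F)\,e\sigma\cdot A\,F$ and its adjoint. This operator has norm $(2\int_{\omega\le\mu}g^2)^{1/2}\le\sqrt{2\tau}\,\mu$. Since $(1-F)\psi\to0$ and $(1-F)D_p\psi\to0$, the right side of (6) is $o(\mu)$.

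The forms of $H_p$ and $H^\mu_p$ agree on the range of $F$, and $E^\mu(p)\ge E(p)$. Thus (7) gives $(1-P^\mu)F\psi\to0$, that is, $P^\mu\psi\to\psi$. It follows that $\operatorname{Tr}P_g\le2$ and that $\psi\in\mathcal H(\frac12)\oplus\mathcal H(-\frac12)$. By the Kramers symmetry, $\operatorname{Tr}P_g\in\{0,2\}$.

*Existence.* Suppose $\int g^2\omega^{-2}dk<\infty$. For $\nu<\mu$ let $\psi^\nu$ be a normalized ground state of $H^\nu_p$. We have $H^\mu_p\le H^\nu_p+\mu N_\mu$. Hence (7) and Lemmas 2.1 and 2.2 imply
$$\frac\delta3\|(1-P^\mu)\psi^\nu\|^2\le(\psi^\nu,N_\mu\psi^\nu)\le\int_{\omega\le\mu}g^2\Big(\frac{4E_+}{\delta^2\omega^2}+\frac1{2\omega}\Big)dk.$$
Fix $\mu$ so small that the right side is below $\delta/6$. Since $P^\mu$ has finite rank, every weak limit point $\psi$ of $\psi^\nu$, as $\nu\to0$, is nonzero.

Vectors with finitely many photons are a form core, so $E^\nu(p)\to E(p)$. Therefore
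$$0\le(\psi^\nu,(H_p-E(p))\psi^\nu)\le E^\nu(p)-E(p)\to0.$$
By weak lower semicontinuity $\psi$ is a ground state. ∎

## 3 Large total momentum

Let $p=(0,0,P)$ with $P>1$. We choose five parameters in the order $t,s_0,\varrho,e,\eta$, each sufficiently small in terms of the earlier ones. A further parameter $s$ varies in $[-s_0,s_0]$. Constants $C$, and those implicit in $O(\cdot)$, do not depend on $s,\varrho,e,\eta$.

### 3.1 Two competing thresholds

Put $r_1=P-1$, $r_2=(r_1^2-4t)^{1/2}$, $\ell=r_1-r_2$ and $k_i=(0,0,r_i)$. Note that $\ell$ is of order $t$. Define
$$\omega(k)=|k|+b_s(|k|),\qquad b_s(r)=t+\min\Big\{\frac t4,\ |r-r_1|+s,\ |r-r_2|-s-\frac{\ell^2}2\Big\}.$$
Then $3t/4\le b_s\le5t/4$, so (W.1)–(W.3) hold and $\omega_0\ge3t/4$. As a function of $|k|$, $\omega$ has slope $0$ just below $r_i$ and slope $2$ just above.

With an even $\chi\in C_0^\infty(-1,1)$ such that $\chi(0)=1$, let
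$$\hat\varphi(k)=(2\pi)^{-3/2}\chi(|k|/\eta)+\eta^{-1/2}\sum_{i=1,2}\chi\big((|k|-r_i)/\eta\big).$$
The support lies in a fixed ball, and $\|\hat\varphi\|_2\le C$. Hence $\Sigma,\kappa,\tau=O(e^2)$. If $H_q^{\rm free}$ denotes $H_q$ at $e=0$, the usual bounds on $a$ and $a^*$ give, uniformly in $q$,
$$\|(H_q-H^{\rm free}_q)\psi\|\le Ce\,\|(H_q^{\rm free}+1)\psi\|. \tag{8}$$
The same relative bound then holds for the forms.

Set $T_*=P-\frac12+t$, $v=\frac12r_1^2-t$ and
$$T(r)=\tfrac12(P-r)^2+r+b_s(r)=P-\tfrac12+\tfrac12(r-r_1)^2+b_s(r).$$
Then $T(r_1)=T_*+s$, $T(r_2)=T_*-s$, and
$$T(r)\ge\min\big\{T_*+\tfrac t4,\ T(r_1)+\tfrac12|r-r_1|,\ T(r_2)+\tfrac12|r-r_2|\big\}.$$
With $\vartheta$ the angle between $k$ and $p$,
$$H_p^{\rm free}\ \begin{cases}=T_*+v&\text{with no photon,}\\=T(|k|)+P|k|(1-\cos\vartheta)&\text{with one photon,}\\ \ge T_*+t/2&\text{with two or more photons.}\end{cases}\tag{9}$$
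The last line follows from $\frac12|p-K|^2+|K|\ge P-\frac12$.

Let $B_i$ be the ball of radius $\varrho$ about $k_i$. Write $\mathcal T(k)=E(p-k)+\omega(k)$ and $E_c=E_c(p)=\inf\mathcal T$.

**Lemma 3.1.** *(a) $E_c=T_*-|s|+O(e)$. There is $c_\varrho>0$, independent of $s,e,\eta$, such that $\mathcal T-E_c\ge c_\varrho$ outside $B_1\cup B_2$. For $s=-s_0$ this bound holds outside $B_1$, and for $s=s_0$ outside $B_2$.*

*(b) For at least one $i$, $\ \mathcal T(k)-E_c\le C\big(\big||k|-r_i\big|+\vartheta^2\big)$ on $B_i$.*

*Proof.* At $e=0$, $\mathcal T(k)$ is the lowest free energy of a configuration containing the photon $k$. So (a) follows from (9) in that case. By (8), $\mathcal T$ changes by $O(e)$ on bounded sets, and $\mathcal T(k)\ge|k|$ always. This proves (a).

For $||q|-1|\le\sqrt t$, the vacuum is the ground state of $H_q^{\rm free}$, with a gap of at least $t/4$. Indeed, states with photons have energy at least $|q|-\frac12+\frac34t$. The concave function $E(q)-q^2/2$ is therefore $O(e)$ on this annulus, and so it is locally Lipschitz with constant $O(e)$ on $||q|-1|\le\sqrt t/2$. There $E$ is an increasing function of $|q|$ with slope in $[\frac12,\frac32]$.

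The smaller annulus contains $p-B_1$ and $p-B_2$. Using $|p-k|\ge P-|k|$ and comparing slopes with those of $\omega$, we see that the minimum of $\mathcal T$ on $B_i$ is attained at $k_i$. By (a), $E_c=\mathcal T(k_i)$ for some $i$. Now (b) follows from $|p-k|-|p-k_i|=O(||k|-r_i|+\vartheta^2)$. ∎

### 3.2 Reduction to one photon

Let $E_c-e\le z<E_c$, and let $P_n$ be the projection onto the $n$-photon subspace. By (8) and (9), each of the following operators is at least $t/4$:

- the compression of $H_p-z$ to $\ker P_1$, whose inverse, extended by zero, we call $\bar R$;
- the compression of $H_{p-k}+\omega(k)-z$ to $\ker P_0$;
- $H_{p-k-k'}+\omega(k)+\omega(k')-z$, whose inverse we call $R(k,k')$.

By the second bound there are a unique map $U(k):\mathbb C^2\to\mathcal H$ and a Hermitian $2\times2$ matrix $d(k)$ such that
$$P_0U(k)x=x\otimes\Omega,\qquad(H_{p-k}+\omega(k)-z)U(k)x=d(k)x\otimes\Omega. \tag{10}$$
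The matrix $d(k)$ commutes with the Kramers symmetry, so it is a real scalar. The number $d(k)|x|^2$ is the minimum of the form of $H_{p-k}+\omega(k)-z$ over all $\psi$ with $P_0\psi=x\otimes\Omega$. Consequently
$$d\ge\mathcal T-z>0\ \text{ everywhere},\qquad d\le2(\mathcal T-z)\ \text{ on }B_1\cup B_2. \tag{11}$$
For the second bound, insert a normalized ground state $\psi$ of $H_{p-k}$. By (8) and the free gap, it exists and satisfies $\|P_0\psi\|^2\ge\frac12$.

We regard a one-photon vector $f$ as a function with values in $\mathbb C^3\otimes\mathbb C^2$. Let $\Pi'$ and $\Pi''$ be the projections in this space onto the vectors that are transverse to $p$ and have angular momentum $\pm\frac12$ and $\pm\frac32$, respectively.

**Lemma 3.2.** *For bounded $f$ of compact support,*
$$\mathcal Q(f):=\min_{P_1\psi=f}(\psi,(H_p-z)\psi)=\int d\,|f|^2dk+\iint g(k)g(k')\big(f(k),K(k,k')f(k')\big)dk\,dk'. \tag{12}$$
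*Here $|K|\le C$ on the support of $g\otimes g$, and $K=K_i+O(\varrho+e)$ on $B_i\times B_i$, where $K_i=a_i'\Pi'+a_i''\Pi''$. With $a=t/(2v+4t)$,*
$$a_1'\le-a,\qquad a_1''\ge a,\qquad a_2'\ge a,\qquad a_2''\le-a.$$

*Proof.* Define
$$\Psi=\sum_j\int a^*(k,j)U(k)f(k,j)\,dk,\qquad Y=\sum_j\int g(k)\,w_j^p(k)^*U(k)f(k,j)\,dk.$$
Then $P_1\Psi=f$. Testing (5) on a core and using (10), we find $\Psi\in D(H_p)$ and $(H_p-z)\Psi=df-Y$. Minimizing over $\Psi+\Phi$ with $P_1\Phi=0$ gives
$$\mathcal Q(f)=(f,df)-(\Psi,Y)-(Y,\bar RY).$$
To compute $(\Psi,Y)$ we use
$$a(k,j)\,w^p_{j'}(k')^*=w^{p-k}_{j'}(k')^*a(k,j)-g(k)\,\varepsilon_j(k)\cdot\varepsilon_{j'}(k'),$$
$$a(k,j)U(k')=g(k)R(k,k')\,w_j^{p-k'}(k)U(k').$$
The second identity is (5) applied to (10). We obtain (12) with
$$K_{jj'}(k,k')=U(k)^*\Big\{\varepsilon_j(k)\cdot\varepsilon_{j'}(k')-w^p_j(k)\bar R\,w^p_{j'}(k')^*-w_{j'}^{p-k}(k')^*R(k,k')\,w_j^{p-k'}(k)\Big\}U(k').$$

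For bounded $k,k'$, the operators $w$ are bounded from $Q$ to $\mathcal H$. By (8), each factor differs from its value at $e=0$ by $O(e)$ in the form norms. Hence $K$ differs by $O(e)$ from the free kernel at the same $z$. The free kernel is bounded, and as a matrix on $\mathbb C^3\otimes\mathbb C^2$ it is Lipschitz near $(k_i,k_i)$. Let $K_i$ be its value at that point.

At $k=k'=k_i$, take the first two coordinate vectors as polarizations. On the vacuum each free $w_j$ then equals $-\frac12r_i\sigma_3\sigma_j$. The block matrix $(\frac12\sigma_j\sigma_{j'})_{j,j'}$ is the projection onto $\{\sum_j\varepsilon_j\otimes\sigma_jx:x\in\mathbb C^2\}$, which is $\Pi'$. By anticommutation, $(\frac12\sigma_{j'}\sigma_j)_{j,j'}=\Pi''$. Thus
$$a_i'=1-\frac{r_i^2/2}{P^2/2-z},\qquad a_i''=1-\frac{r_i^2/2}{r_i^2+2T(r_i)-P^2/2-z}.$$
We have $r_1^2/2=v+t$ and $r_2^2/2=v-t$. At $s=0$ and $z=T_*$ this gives
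$$a_1'=-\frac tv,\qquad a_1''=\frac t{v+2t},\qquad a_2'=\frac tv,\qquad a_2''=-\frac t{v-2t}.$$
The stated bounds follow for small $s_0$ and $e$. ∎

### 3.3 Proof of Theorem 1.2

*Choice of $z$.* Consider the measure $\nu=g^2d^{-1}dk$, and put $L=12/a$. The total mass of $\nu$ is continuous in $z<E_c$. By (11) it is $O(e)$ at $z=E_c-e$. By (11) and Lemma 3.1(b), its lower limit as $z\uparrow E_c$ is at least
$$ce^2\int_0^{c\varrho}\frac{\vartheta\,d\vartheta}{\eta+\vartheta^2},$$
with $c>0$ independent of $s$ and $\eta$. We fix $\eta$ so small that this exceeds $L$. For each $s$ we can then choose $z<E_c$ with $\nu(\mathbb R^3)=L$. By Lemma 3.1(a), the mass outside $B_1\cup B_2$ is at most $Ce^2/c_\varrho$.

*The gap is open for every $s$.* One of the balls has mass $\nu_i=\nu(B_i)\ge L/3$. Let $\xi$ be a unit eigenvector of $K_i$ with eigenvalue at most $-a$. Let $f(k)$ be the part of $1_{B_i}gd^{-1}\xi$ transverse to $k$. Lemma 3.2 gives
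$$\mathcal Q(f)\le\nu_i-\tfrac12a\nu_i^2<0.$$
Hence
$$E(p)<z<E_c\qquad\text{for all }|s|\le s_0. \tag{13}$$

*The endpoints.* Put $\mathcal H'=\mathcal H(\frac12)\oplus\mathcal H(-\frac12)$ and $\mathcal H''=(\mathcal H')^\perp$. Let $E'(s)$ and $E''(s)$ be the bottoms of the spectrum of $H_p$ on these subspaces.

Take $s=-s_0$ and $f\in\mathcal H''$. Since $g$ and $B_1$ are invariant under rotations about $p$, the vector $\xi=\int_{B_1}gf\,dk$ lies in the range of $\Pi''$. So $(\xi,K_1\xi)\ge0$. For every measurable set $S$, the Schwarz inequality gives
$$\Big(\int_S|gf|\Big)^2\le\nu(S)\int d|f|^2.$$
Moreover $\nu(B_1^c)\le Ce^2/c_\varrho$. The double integral in (12) therefore differs from $(\xi,K_1\xi)$ by at most
$$C\Big((\varrho+e)L+e\sqrt{L/c_\varrho}\Big)\int d|f|^2\le\int d|f|^2.$$
Thus $\mathcal Q(f)\ge0$. Vectors whose one-photon part is bounded and compactly supported are a form core in $\mathcal H''$. Hence $E''(-s_0)\ge z$, and (13) gives $E'(-s_0)<E''(-s_0)$.

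For $s=s_0$ and $f\in\mathcal H'$, the vector $\xi=\int_{B_2}gf\,dk$ satisfies $\Pi''\xi=0$, so $(\xi,K_2\xi)\ge0$. The same argument gives $E''(s_0)<E'(s_0)$. With (13), this is the last assertion of the theorem.

*The crossing.* The form of $H_p$ depends continuously on $s$ in the form norm, so $E'$ and $E''$ are continuous. For some $s$ we therefore have $E'(s)=E''(s)=E(p)$. By (13) and (F.1), both $\mathcal H'$ and $\mathcal H''$ then contain a ground state. By the Kramers symmetry each contains at least two. Hence $\operatorname{Tr}P_g\ge4$. ∎

## 4 Zero total momentum

We now restore the bare mass $m\le1$ and assume the hypotheses of Theorem 1.3. Constants $c,C$ depend only on $\omega$ and $\hat\varphi$. In Sections 4.2 and 4.3, $O(\cdot)$ and $o(\cdot)$ refer to $e\to\infty$ with all other parameters fixed.

### 4.1 Affine magnetic fields

For a classical vector potential $\mathbf a$, write $\pi=-i\nabla-\mathbf a$ and $D_{\mathbf a}=\sigma\cdot\pi$. For $J\in\mathbb R^3$ let
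$$n_J(y)=\tfrac1{10}\big((J\cdot y)y-2|y|^2J\big).$$
Then $\operatorname{div}n_J=0$, $-\Delta n_J=J$ and $\operatorname{curl}n_J=\frac12J\wedge y$.

The next two lemmas compare affine magnetic fields with and without a current. The proof of Theorem 1.3 rests on the inequality $1/6<3/14$ between their exponents.

**Lemma 4.1.** *Let $R=m^{-1/12}$ be large, $\mathbf n=(0,0,1)$, $Y_0y=\frac12R^{-2}\,\mathbf n\wedge y$ and $\mathbf a=Y_0y+n_{2R\mathbf n}(y)$. There is a normalized Schwartz spinor $u$ with*
$$\|D_{\mathbf a}u\|\le CR^{-5},\qquad\||y|u\|\le CR.$$
*In particular $m^{-1}\|D_{\mathbf a}u\|^2+\||y|u\|^2\le Cm^{-1/6}$.*

*Proof.* Use cylindrical coordinates $(\rho,\theta,y_3)$ and put $r=\rho-R$. After a gauge transformation we may take $\mathbf a=Y_0y-M\mathbf n$ with $M=\frac R2(\rho^2-R^2)$, since this has the same curl. Then $\pi_3=-i\partial_3+M$.

For $f_1,f_2$ independent of $\theta$, the operator $D_{\mathbf a}$ maps $\rho^{-1/2}(f_1,ie^{i\theta}f_2)$ to $\rho^{-1/2}(h_1,-ie^{i\theta}h_2)$, where
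$$h_1=\pi_3f_1+(\partial_\rho+\gamma)f_2,\qquad h_2=\pi_3f_2+(\partial_\rho-\gamma)f_1,\qquad\gamma=\frac1{2\rho}-\frac\rho{2R^2}=-\frac M{\rho R^3}.$$
The function
$$v=\exp\Big(-\frac{R^2r^2}2-\frac{Rr^3}6-\frac{(y_3+ir)^2}{R^2}\Big)$$
satisfies $(\partial_\rho+\pi_3)v=0$. Take $f_1=(1+\beta)v$ and $f_2=(1-\beta)v$ with $\beta=\frac12R^{-4}$. Then
$$h_{1,2}=\pm\Big(\frac{Mr}{\rho R^4}\,v-2i\beta\,\partial_3v\Big)-\beta\gamma v.$$

Multiply $f_1,f_2$ by a fixed smooth cutoff in $r$, equal to one for $|r|\le\frac12$ and zero for $|r|\ge1$, and normalize. The cutoff causes an error exponentially small in $R^2$. In the resulting state, $Rr$ and $y_3/R$ have moments bounded uniformly in $R$. On its support,
$$\Big|\frac{Mr}{\rho R^4}\Big|\le\frac{Cr^2}{R^3},\qquad|\beta\,\partial_3v|\le\frac{|y_3+ir|}{R^6}|v|,\qquad|\beta\gamma|\le\frac{C|r|}{R^6}.$$
Both bounds follow. ∎

**Lemma 4.2.** *Let $\mathbf a$ be a polynomial with $\operatorname{curl}\mathbf a=B(y)=b+Sy$, where $S$ is a symmetric matrix. For all $y_0\in\mathbb R^3$ and all normalized, compactly supported $u\in H^1(\mathbb R^3;\mathbb C^2)$,*
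$$\lambda:=m^{-1}\|D_{\mathbf a}u\|^2+\||y-y_0|u\|^2+|S|^2\ge c\,m^{-3/14}.$$

*Proof.* By translation we may take $y_0=0$. Suppose $\lambda\le c_0m^{-3/14}$ with $c_0\le\frac14$, and put $R=m^{-1/4}$. Then $\sqrt\lambda\le R/2$.

Let $0\le\chi\le1$ be a Lipschitz cutoff, equal to one for $|y|\le R$ and zero for $|y|\ge2R$, with $|\nabla\chi|\le1/R$. Then $\|\chi u\|\ge\frac12$ and $\||\nabla\chi|u\|\le\sqrt\lambda/R^2=\sqrt{m\lambda}$. Thus $w=\chi u/\|\chi u\|$ satisfies
$$\|D_{\mathbf a}w\|\le4\sqrt{m\lambda},\qquad\||y|w\|\le2\sqrt\lambda.$$

Put $T=\|\pi w\|^2$. We claim that
$$1\le C\lambda T,\qquad|b|\le C(T+R|S|),\qquad|S|^{2/3}\le CT. \tag{14}$$
The first bound is the uncertainty relation. The second follows from $[\pi_1,\pi_2]=iB_3$ and its cyclic permutations, which give $|(w,B_iw)|\le T$. For the third, rotate the coordinates so that $B_3=b_3+\varsigma y_3$, where $|\varsigma|$ is the operator norm of $S$. The commutator bound in each plane $y_3=\text{const}$ and the diamagnetic inequality in $y_3$ give
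$$T\ge\int\big(|\partial_3|w||^2+|b_3+\varsigma y_3|\,|w|^2\big)dy\ge c|\varsigma|^{2/3}.$$
The last step is scaling for the one-dimensional operator $-\partial^2+|y_3|$.

Since $S$ is symmetric, $B=\nabla\Phi$ with $\Phi=b\cdot y+\frac12y\cdot Sy$. Hence $\sigma\cdot B=i[D_{\mathbf a},\Phi]$. On the support of $w$ we have $|\Phi|\le(|b|+R|S|)|y|$. Therefore
$$T=\|D_{\mathbf a}w\|^2+(w,\sigma\cdot Bw)\le Cm\lambda+C\sqrt m\,\lambda\,(|b|+R|S|).$$
Insert (14) and $|S|\le|S|^{2/3}\lambda^{1/6}$, and divide by $T$. This gives
$$1\le C\big(m\lambda^2+m^{1/2}\lambda+m^{1/4}\lambda^{7/6}\big)\le3Cc_0,$$
which is false for small $c_0$. ∎

### 4.2 Upper bound

For a transverse vector field $f$, let $\phi(f)=a^*(f)+a(f)$. We repeatedly use
$$\|\phi(f)\psi\|\le2\|(1+\omega^{-1})^{1/2}f\|\,\|(H_f+1)^{1/2}\psi\|. \tag{15}$$
Define $G_i$ by $A_i(x)=\phi(e^{-ik\cdot x}G_i)$. Put
$$Y=\nabla A(0),\qquad J_i=-\Delta A_i(0)=\phi(|k|^2G_i),\qquad\mathcal E_i=i[H_f,A_i]=\phi(i\omega G_i).$$
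All the operators $A_i(x)$ and their derivatives commute with each other. Moreover $[A_i,\mathcal E_l]=i\varkappa\delta_{il}$, where $\varkappa=\frac23\int\hat\varphi^2$. The Pauli–Fierz transformation $\mathcal U=e^{iex\cdot A}$ satisfies
$$\begin{gathered}\mathcal U^*\mathcal D\,\mathcal U=\sigma\cdot\big(-i\nabla-e(A(x)-A)\big),\qquad\mathcal U^*\mathcal E\,\mathcal U=\mathcal E+e\varkappa x,\\ \mathcal U^*H_f\,\mathcal U=H_f+ex\cdot\mathcal E+\tfrac12\varkappa e^2x^2.\end{gathered}\tag{16}$$

Let $f=\zeta(|k|)G_i$, with $\zeta$ real and bounded on the support of $\hat\varphi$. The Weyl operator $W(f)=e^{a^*(f)-a(f)}$ shifts $A(x)$ by the classical field with components
$$\mathbf a_f(x)_l=2\operatorname{Re}(e^{-ik\cdot x}G_l,f).$$
This field is even and divergence free, and its derivatives are bounded. By rotation covariance, its quadratic Taylor term is a combination of $x_ix$ and of $|x|^2$ times the $i$-th coordinate vector. Therefore
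$$\mathbf a_f(x)=\mathbf a_f(0)+n_{J_f}(x)+\text{remainder},\qquad(J_f)_l=2(|k|^2G_l,f), \tag{17}$$
where the remainder is bounded by a constant, depending on $f$, times $|x|^4$.

**Lemma 4.3.** *For small $m$, $\ \limsup_{e\to\infty}e^{-1}\inf\operatorname{Spec}(H)\le Cm^{-1/6}$.*

*Proof.* Take $R,Y_0,u$ from Lemma 4.1. In the vacuum, $Y$ is a centered Gaussian matrix. Its support is a rotation invariant subspace on which the antisymmetric part does not vanish, so it contains all antisymmetric matrices. We can therefore choose a normalized $\Phi=F(Y)\Omega$, with $F\in C_0^\infty$, such that
$$\||Y-Y_0|\Phi\|\le R^{-6}.$$
This vector has finite field energy and does not depend on $e$.

Let $f$ be the multiple of $G_3$ with $J_f=2R\mathbf n$. Then $(f,\omega f)\le CR^2$. Our trial state is
$$\Psi=\mathcal U\big(e^{3/4}u(\sqrt e\,x)\otimes W(\sqrt e\,f)\Phi\big).$$
By (15) and (16), $\mathcal U^*H_f\,\mathcal U\le C(H_f+1+e^2x^2)$. Hence $(\Psi,H_f\Psi)\le CeR^2+O(1)$. In the variable $y=\sqrt e\,x$, Taylor's formula and (15)–(17) give
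$$\lim_{e\to\infty}e^{-1/2}\|\mathcal D\Psi\|=\big\|\sigma\cdot\big(-i\nabla_y-Yy-n_{2R\mathbf n}(y)\big)u\otimes\Phi\big\|\le CR^{-5}.$$
Since $m^{-1}R^{-10}=R^2=m^{-1/6}$, the lemma follows. ∎

### 4.3 Lower bound and proof of Theorem 1.3

Fix a small $m$, and suppose that the conclusion of Theorem 1.3 fails. Then, along a sequence $e\to\infty$,
$$E(0)\le\inf\operatorname{Spec}(H)+o(e)\le Cm^{-1/6}e+o(e). \tag{18}$$
Let $\psi$ be a normalized vector in the spectral subspace $[E(0),E(0)+1]$ of the fiber $H_0$ at $p=0$. Then $\|D_0\psi\|^2$ and $(\psi,H_f\psi)$ are $O(e)$.

For $L\ge1$, choose a real normalized $\chi\in C_0^\infty(\mathbb R^3)$, supported in $|x|\le L/\sqrt e$, with $\|\nabla\chi\|^2\le Ce/L^2$. Put $\Psi(x)=\chi(x)e^{-ix\cdot P_f}\psi$. Since $\int\chi\nabla\chi=0$,
$$(\Psi,H\Psi)\le E(0)+1+\frac{Ce}{mL^2}. \tag{19}$$
For $f$ as in (17), the bound (15) applied to $(e^{ik\cdot x}-1)f$ shows that
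$$\|\phi(f)\Psi\|=\|\phi(f)\psi\|+O(1). \tag{20}$$

**Lemma 4.4.** *Under (18), $\|J\psi\|=o(\sqrt e)$.*

*Proof.* We first use that the total momentum vanishes. On a core, and hence by (F.2) for $\psi$,
$$\|H_0\psi\|^2\ge\|H_f\psi\|^2+\frac1m\operatorname{Re}(D_0\psi,D_0H_f\psi)\ge\|H_f\psi\|^2-\frac em\|D_0\psi\|\,\|\sigma\cdot\mathcal E\psi\|,$$
where the middle expression is needed only on the core. Thus $\|H_f\psi\|=O(e)$. Now $e\,\sigma\cdot A=-D_0-\sigma\cdot P_f$ and $|P_f|\le H_f$. Hence
$$\|A\psi\|=O(1). \tag{21}$$

Next we use that $\Psi$ almost minimizes $H$. Fix $i$ and a small $\epsilon>0$. Let
$$f=\omega^{-1}(|k|^2-c_\epsilon)1_{\{|k|>\epsilon\}}G_i,\qquad Z=\phi(\omega f),\qquad n=(f,\omega f)>0,$$
with $c_\epsilon$ chosen so that $J_f=0$. This number is a weighted mean of $|k|^2$ over the support of $\hat\varphi$, so $0\le c_\epsilon\le C$. Because $f$ is real and even, $Z$ commutes with every $A_l(x)$.

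Take a real $\theta\in C_0^\infty(-1,1)$ with $\int\theta^2=1$, and put $\Psi_z=\theta(Z-z)\Psi$ for $z\in\mathbb R$. The operator $\theta(Z-z)$ commutes with $\mathcal D$. Its commutator with $a(k,j)$ is $\omega(k)f(k,j)\theta'(Z-z)$. Since $\int\theta\theta'=0$,
$$\int\|\Psi_z\|^2dz=1,\qquad\int(\Psi_z,H\Psi_z)\,dz=(\Psi,H\Psi)+O(1).$$

We now shift each piece. Let
$$\tilde\Psi_z=e^{iet\,\mathbf a_f(0)\cdot x}\,W(tf)\Psi_z,\qquad t=-\frac z{2n}.$$
The shift replaces $H_f$ by
$$H_f+tZ+t^2n=H_f+\frac{(Z-z)^2-Z^2}{4n},$$
and $\mathcal D$ by $\mathcal D-et\,\sigma\cdot(\mathbf a_f(x)-\mathbf a_f(0))$. By (17) and $J_f=0$, the last term is bounded by $|z|\,O(e^{-1})$ on the support of $\chi$. Also $\int z^2\|\Psi_z\|^2dz=O(e)$ by (15), and $\|\mathcal D\Psi\|=O(\sqrt e)$. So the integrated kinetic energy changes by $O(1)$. Since $|Z-z|\le1$ on $\Psi_z$, we obtain
$$\inf\operatorname{Spec}(H)\le\int(\tilde\Psi_z,H\tilde\Psi_z)\,dz\le(\Psi,H\Psi)-\frac{\|Z\Psi\|^2}{4n}+O(1).$$
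By (18)–(20), $\limsup e^{-1}\|Z\psi\|^2\le Cn/(mL^2)$. As $L$ is arbitrary, $\|Z\psi\|=o(\sqrt e)$.

Finally,
$$J_i=Z+c_\epsilon A_i+\phi\big((|k|^2-c_\epsilon)1_{\{|k|\le\epsilon\}}G_i\big).$$
Apply (21) to the second term and (15) to the third. Letting $e\to\infty$ and then $\epsilon\to0$ proves the lemma. ∎

*Proof of Theorem 1.3.* Write the quadratic Taylor term of $A(x)$ at $x=0$ as $n_J(x)+h(x)$, and put $\mathbf a(x)=Yx+h(x)$. This polynomial has field operators as coefficients, and it is harmonic and divergence free. Hence $\operatorname{curl}\operatorname{curl}\mathbf a=0$, so that $\operatorname{curl}\mathbf a=b+Sx$ with $S$ symmetric.

We have $[A(x),\mathcal E_i]=i\,\mathbf a_f(x)$ with $f=\omega G_i$, and $[J,\mathcal E_i]=iJ_f$. Comparing Taylor coefficients in (17) shows that $\mathcal E$ commutes with $Y$ and with $h$. Thus $\mathcal E$ and the coefficients of $\mathbf a$ are commuting field operators, and they can be diagonalized simultaneously.

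Let $\Psi'=\mathcal U^*\Psi$. The operator $\mathcal U$ commutes with $A(x)$ and all its derivatives. By (15), (16), (20) and Lemma 4.4,
$$\|D_{e\mathbf a}\Psi'\|\le\|\mathcal D\Psi\|+CL^2\|J\Psi\|+CL^3e^{-1/2}\|(H_f+1)^{1/2}\Psi\|=\|\mathcal D\Psi\|+o(\sqrt e),$$
and
$$\|(\mathcal E+e\varkappa x)\Psi'\|^2+\||S|\Psi'\|^2=\|\mathcal E\Psi\|^2+\||S|\Psi\|^2\le C(\Psi,(H_f+1)\Psi).$$

At almost every point of the joint spectral representation we apply Lemma 4.2 in the variable $y=\sqrt e\,x$. The symmetric matrix is $S/\sqrt e$, and the centre is $y_0=-\mathcal E/(\varkappa\sqrt e)$. Integrating over the representation gives
$$c\,m^{-3/14}e\le\frac1m\|D_{e\mathbf a}\Psi'\|^2+\frac1{\varkappa^2}\|(\mathcal E+e\varkappa x)\Psi'\|^2+\||S|\Psi'\|^2\le C(\Psi,H\Psi)+o(e).$$
Insert (18) and (19), divide by $e$, and let first $e\to\infty$ and then $L\to\infty$. The result is
$$c\,m^{-3/14}\le C\,m^{-1/6},$$
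with constants independent of $m$. This is false for all sufficiently small $m$, which proves the theorem. ∎
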